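\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\newcommand{\subhead}[1]{\par\medskip\textbf{#1.}}

\begin{document}

\title[Equivalence of fermion representations]{Equivalence of Fermion Representations\\ of Affine Krichever--Novikov Algebras}
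\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic bundle on an algebraic curve and a nontrivial irreducible representation of a semisimple Lie algebra are shown to be determined by the corresponding graded fermion representation. The bundle and the number of marked points are arbitrary. We also prove Sheinman's conjecture on the equivalence classes of fermion representations, for generic bundles and all nonzero completely reducible representations of a reductive Lie algebra. In the semisimple case, only the rank of the bundle survives when the grading is forgotten.
\end{abstract}
\maketitle

\section{Introduction}

An affine Krichever--Novikov algebra \cite{KN1} is a central extension of the Lie algebra of $\g$-valued meromorphic functions on a compact Riemann surface of genus $g$ with poles at marked points. Sheinman \cite{Sh1} combined the bases of sections found in \cite{KN2} with the wedge construction \cite{KP,KR}. He thus attached a \emph{fermion representation} of this algebra to a holomorphic bundle $F$ and a representation $\tau$ of $\g$. According to his main result \cite[Theorem 3.2]{Sh1}, the equivalence classes of these representations correspond bijectively to the pairs $([F],[\tau])$. That theorem concerns two marked points, a generic bundle of rank $r$ and degree $gr$, and an irreducible representation of a semisimple algebra whose dimension $l$ equals $r$.

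In \cite[Conjecture 2.1]{Sh2} the same bijection was conjectured for unrelated $r$ and $l$, with $\g$ semisimple or reductive. The construction was later extended to several marked points \cite{Sh3,SS}, still for generic bundles of degree $gr$. We know of no proof of the conjecture, and of no classification that covers nongeneric bundles.

The present paper contains three results.

The first, Theorems \ref{t:main} and \ref{t:class}, removes all hypotheses on the bundle. It may have any rank and any degree, it need not be generic or semistable, and there may be any number of marked points. We grade the fermion space by the orders of sections at the incoming and outgoing points. For irreducible $\tau$ of dimension greater than one, the graded representation determines $\tau$, the bundle $F$, and the grading of its sections. The subspaces of charges $0$ and $1$ already suffice, while neither of them suffices alone.

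The degree used in \cite{Sh1,Sh2} is a different one. It is defined by numbering a basis, and it depends on a framing of $F$. Our second result, Theorems \ref{t:strong} and \ref{t:conj}, concerns this degree and proves the conjecture of \cite{Sh2}. Here $\g$ is reductive and $\tau$ is any nonzero completely reducible representation; it may be reducible, or even a sum of characters. For $\tau=0$ the assertion is false. As in the conjecture, the bundle is generic. For us this means that it satisfies an explicit condition, which we show to hold outside countably many proper subvarieties of the parameter space. The proof in \cite{Sh1} uses the factorization $\pi(u\otimes A)=\tau(u)\pi(A)$, which holds on sections but not on semi-infinite forms. We therefore make no use of that theorem, and our proof includes the case $r=l$.

One would like to have the same classification for arbitrary isomorphisms of modules. Our third result, Theorems \ref{t:local} and \ref{t:decomp}, shows that this is impossible. For semisimple $\g$, all bundles of a given rank give isomorphic modules. For simple $\g$, irreducible $\tau$, one incoming point and $r\ge2$, we find the isomorphism classes explicitly. They do not even determine $\tau$.

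The first two results start from the fact that an isomorphism preserving the degree intertwines each homogeneous component of each current. In \S3 we show that it then intertwines their Jordan products. The appearance of Jordan products in Lie algebras of this kind goes back to Tits \cite{T}. In \S4 only commutators are available, and we supplement them by recurrence on the Jacobian. The last step in both cases recovers a bundle from its module of sections, as in the theory of commuting difference operators \cite{KN2}. In \S5 we use the well-known local description of the wedge space \cite{KP,ADK} and a theorem of Kac and Wakimoto \cite{KW}.

\section{Krichever--Novikov Gradings in Spaces of Sections\\ of Holomorphic Bundles}

\subhead{(a) Current algebras}
Let $\Sigma$ be a compact connected Riemann surface of genus $g$ with canonical bundle $K$. Let $P_+$ and $P_-$ be disjoint nonempty finite subsets, regarded as reduced divisors of degrees $d_\pm$. We speak of the \emph{two-point case} when $d_+=d_-=1$. Denote by $\cA$ the algebra of meromorphic functions with poles only in $P_+\cup P_-$.

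Let $\g$ be a complex reductive Lie algebra and $\bar\g=\g\otimes\cA$. Representations of $\g$ are assumed to be finite-dimensional and completely reducible. We treat a representation of the central extension $\hat\g$ as a projective representation of $\bar\g$. A map that intertwines the operators of $\bar\g$ also intertwines the central terms in their commutators.

An operator on a $\ZZ$-graded space is called \emph{banded} if it is a finite sum of homogeneous operators.

\subhead{(b) Gradings for arbitrary bundles}
Let $F$ be a holomorphic bundle of rank $r\ge1$. Let $F_{KN}$ be the $\cA$-module of its meromorphic sections with poles only in $P_+\cup P_-$, and put
\[
\Gamma_F(n,k)=H^0\bigl(\Sigma,F(-nP_+-kP_-)\bigr)\subset F_{KN}.
\]

\begin{definition}
A \emph{Krichever--Novikov grading} of $F$ is a decomposition $F_{KN}=\bigoplus_{n,k\in\ZZ}F_{n,k}$ such that
\begin{equation}\label{e:kn}
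\Gamma_F(p,q)=\bigoplus_{n\ge p,\ k\ge q}F_{n,k}\qquad\text{for all }p,q\in\ZZ.
\end{equation}
Elements of $F_{n,k}$ have \emph{degree} $n$ and \emph{codegree} $k$. We put $F_n=\bigoplus_kF_{n,k}$.
\end{definition}

\begin{proposition}\label{p:grading}
Every holomorphic bundle has a Krichever--Novikov grading. For any such grading, $\dim F_n=rd_+$, and every $f\in\cA$ acts on $\bigoplus F_n$ by a banded operator. If $f$ has order exactly $t$ at every point of $P_+$, then its component of degree $t$ is bijective.
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma_F$, and choose a complement $F_{n,k}$ to $\Gamma(n+1,k)+\Gamma(n,k+1)$ in $\Gamma(n,k)$. We have $\Gamma(n,k)=0$ when $nd_++kd_-$ is large. By descending induction on this number, the spaces on the right of \eqref{e:kn} span the left side.

Suppose that $\sum v_{n,k}=0$ is a nontrivial relation with $v_{n,k}\in F_{n,k}$. Take the lexicographically least $(n,k)$ with $v_{n,k}\ne0$. The sum of the terms with first index greater than $n$ has order at least $n+1$ on $P_+$. It equals $-\sum_{k'\ge k}v_{n,k'}$, so it lies in $\Gamma(n+1,k)$. Hence $v_{n,k}\in\Gamma(n+1,k)+\Gamma(n,k+1)$, a contradiction. This proves existence.

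Now take any Krichever--Novikov grading. Put $G=F(-nP_+-kP_-)$. The exact sequence
\[
0\to G(-P_+-P_-)\to G(-P_+)\oplus G(-P_-)\to G\to0
\]
shows that $F_{n,k}=0$ if $H^1(G(-P_+-P_-))=0$. Also $F_{n,k}=0$ if $H^0(G)=0$. Thus $|nd_++kd_-|\le C$ whenever $F_{n,k}\neq0$, where $C$ is a constant. Let $f$ have orders at least $p$ on $P_+$ and at least $q$ on $P_-$. Then $fF_{n,k}\subset\Gamma(n+p,k+q)$. The degrees $n'$ occurring in this space satisfy $n'\ge n+p$ and
\[
n'd_+\le C-(k+q)d_-\le nd_++2C-qd_-.
\]
So $f$ is banded.

Finally, $\bigoplus_{n'\ge n}F_{n'}$ is the space of sections of $F(-nP_+)$ over the affine curve $\Sigma\setminus P_-$. Hence $F_n$ is identified with the sum of the fibers of $F(-nP_+)$ over $P_+$. If $f$ has order exactly $t$ on $P_+$, its component of degree $t$ acts on these fibers by the leading coefficients of $f$. This gives the remaining assertions.
\end{proof}

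\begin{lemma}\label{l:bundle}
An $\cA$-linear isomorphism $F_{KN}\to F'_{KN}$ that maps each $F_{n,k}$ onto $F'_{n,k}$ is induced by an isomorphism of bundles $F\to F'$.
\end{lemma}

\begin{proof}
The curve $\Sigma\setminus(P_+\cup P_-)$ is affine with coordinate ring $\cA$, so we obtain an algebraic isomorphism of bundles over it. For $k\ll0$, the space $\Gamma_F(0,k)$ generates $F$ near $P_+$, and it is mapped onto $\Gamma_{F'}(0,k)$. So the isomorphism is regular on $P_+$. The same argument applies to $P_-$ and to the inverse map.
\end{proof}

In the two-point case, call $F$ \emph{regular} if $\deg F=gr$ and $\Gamma_F(n,1-n)=0$ for all $n$. The corresponding groups $H^1$ then vanish by the Riemann--Roch theorem. By the proof of Proposition \ref{p:grading}, $F_{n,k}=0$ for $k\ne-n$. Thus a regular bundle has a unique Krichever--Novikov grading, with $F_n=\Gamma_F(n,-n)$, and the codegree is the negative of the degree.

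\subhead{(c) Framed bundles and their bases}
This subsection concerns the two-point case and is needed only in \S4. We use the description of framed bundles of rank $r$ and degree $gr$ recalled in \cite[\S2]{Sh1}. Their Tyurin parameters are distinct points $\gamma_1,\dots,\gamma_{gr}$ outside $P_\pm$ and lines $\alpha_1,\dots,\alpha_{gr}$ in $\CC^r$. The local sections of $F$ are the vector functions with at most simple poles at the $\gamma_i$ and with residues in the $\alpha_i$. The framing $\Psi_0,\dots,\Psi_{r-1}$ consists of the constant coordinate vectors. The parameters form an irreducible variety.

The Krichever--Novikov basis \cite{KN2,Sh1} consists of sections $\psi_{n,j}\in\Gamma_F(n,-n)$, $0\le j<r$. With local coordinates at $P_\pm$ fixed, the leading coefficient of $\psi_{n,j}$ is required to lie
\begin{equation}\label{e:flags}
\text{in }\ \Psi_j+\langle\Psi_0,\dots,\Psi_{j-1}\rangle\ \text{ at }P_+,\qquad
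\text{in }\ \langle\Psi_j,\dots,\Psi_{r-1}\rangle\ \text{ at }P_-.
\end{equation}
We call a framed bundle \emph{admissible} if it is regular and these sections exist. These are the bundles to which the construction of \cite{Sh1} applies. For regular $F$, the leading coefficients identify $F_n$ with each of the fibers at $P_\pm$, so \eqref{e:flags} defines two flags in $F_n$. The sections $\psi_{n,j}$ exist exactly when these flags are opposite, and the flags then determine the lines $\CC\psi_{n,j}$.

Number the basis as $e_N=\psi_{n,j}$ with $N=rn-j$, as in \cite{Sh1}. Any other fixed order of the indices $j$, such as that of \cite{Sh2}, works equally well below. Let $(f_{N',N})$ be the matrix of $f\in\cA$ in this basis. Let $f^{(t)}$ be its $t$-th diagonal, so that $f^{(t)}e_N=f_{N+t,N}\,e_{N+t}$.

\begin{definition}
An admissible framed bundle is \emph{linked} if, for some $f\in\cA$, all entries of the diagonals $f^{(1)}$ and $f^{(-1)}$ are nonzero.
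\end{definition}

\begin{proposition}\label{p:generic}
Let $g\ge1$. All framed bundles outside a countable union of proper closed subvarieties of the parameter variety are admissible and linked.
\end{proposition}

\begin{proof}
Admissibility is a countable set of Zariski open conditions. For fixed $f$, an entry $f_{N',N}$ is a rational function of the parameters, regular at admissible points. We show that for any $N$, $N'$ there are an admissible bundle and a function $f$ for which this entry is nonzero. Let $e_N=\psi_{n,j}$ and $e_{N'}=\psi_{n',j'}$.

Take $F=L_0\oplus\dots\oplus L_{r-1}$, where the $L_i$ are very general line bundles of degree $g$. They are regular, since the effective classes form a proper closed subset of $\operatorname{Pic}^{g-1}(\Sigma)$. Let $u_{m,i}$ span $\Gamma_{L_i}(m,-m)$. The zero divisors of the $u_{0,i}$ are reduced, disjoint, and do not meet $P_\pm$. Normalize $u_{m,i}$ so that its leading coefficients at $P_+$ and $P_-$ are $u_{0,i}(P_+)$ and $\rho_{m,i}u_{0,i}(P_-)$, where $\rho_{m,i}\ne0$.

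Let $\xi_i$ be a nonzero section of $K\otimes L_i^{-1}\bigl((n'+1)P_+-(n'-1)P_-\bigr)$, a bundle of degree $g$. For $m\neq n'$, the form $u_{m,i}\xi_i$ is regular at one of $P_\pm$ and so has no residues. After scaling $\xi_i$, the coefficient of $u_{n',i}$ in $fu_{n,i}$ is therefore
\[
\omega_i(f)=\res_{P_+}(f\,u_{n,i}\,\xi_i).
\]
The functional $\omega_i$ is nonzero and determines the form $u_{n,i}\xi_i$. The zero divisor of $u_{n,i}$ outside $P_\pm$ is part of the zero divisor of this form, and it determines $L_i$. Hence only finitely many $L_i$ give functionals proportional to a prescribed one. As $g\ge1$, we may assume that the $\omega_i$ are pairwise nonproportional.

If $j=j'$, take the framing $\Psi_i=u_{0,i}$. Then $\psi_{m,i}=u_{m,i}$ and $f_{N',N}=\omega_j(f)$. If $j\ne j'$, replace $\Psi_j$ by $u_{0,j}+u_{0,j'}$. By \eqref{e:flags}, we have $\psi_{m,i}=u_{m,i}$ for $i\ne j$ and $\psi_{m,j}=u_{m,j}+\kappa_mu_{m,j'}$. Here $\kappa_m=1$ if $j'>j$, and $\kappa_m=\rho_{m,j}/\rho_{m,j'}$ if $j'<j$. Then
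\[
f_{N',N}=\kappa_n\omega_{j'}(f)-\kappa_{n'}\omega_j(f).
\]
In both cases the framed bundle is admissible and the functional $f\mapsto f_{N',N}$ is nonzero.

By irreducibility, all these functionals are nonzero for a very general framed bundle. Those with $N'=N\pm1$ vanish on functions of order at least $2$ at $P_+$, and on functions of order at least $2$ at $P_-$. So they factor through the finite-dimensional space $H^1(\cO(-2P_+-2P_-))$. This space is not a countable union of hyperplanes, and hence one $f$ serves for all $N$.
\end{proof}

We identify a diagonal matrix $p$ with the sequence of its entries $p_N$.

\begin{proposition}\label{p:rec}
There is a sequence of integers $s_\nu\to+\infty$, depending only on $\Sigma$, $P_\pm$ and $r$, with the following property. For any admissible framed bundle of rank $r$, any diagonal matrix $p$ in the associative algebra generated by all the $f^{(t)}$ satisfies
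\begin{equation}\label{e:rec}
\lim_{\nu\to\infty}p_{N+s_\nu}=p_N\qquad\text{for every }N.
\end{equation}
\end{proposition}

\begin{proof}
The Jacobian is a compact group, so there are $m_\nu\to+\infty$ such that $L_\nu=\cO(m_\nu(P_--P_+))$ tends to $\cO$. Put $s_\nu=rm_\nu$.

It suffices to treat a product $p=f_1^{(t_1)}\cdots f_q^{(t_q)}$ with $\sum t_i=0$. Its entry $p_N$ is computed from finitely many lines $\CC\psi_{n,j}$ and does not depend on the vectors chosen on them. For a line bundle $L$ of degree zero, $F\otimes L$ inherits the two flags at $P_\pm$. The finitely many open conditions that define the required lines and expansions persist for $L$ near $\cO$. Thus $p_N(F\otimes L)$ is defined and continuous in a neighborhood of $L=\cO$. Since $\Gamma_{F\otimes L_\nu}(n,-n)=\Gamma_F(n+m_\nu,-n-m_\nu)$, with the same flags, we have $p_N(F\otimes L_\nu)=p_{N+s_\nu}(F)$.
\end{proof}

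\section{Fermion Representations for Arbitrary Bundles}

Let $P_\pm$ again be arbitrary. Let $F$ be a bundle with a Krichever--Novikov grading, and let $\tau$ be a representation of $\g$ in a space $V\neq0$. Put $M=V\otimes F_{KN}$ and $M_n=V\otimes F_n$. For an operator $a$ on $F_{KN}$ and $x\in\g$, we abbreviate $\tau(x)\otimes a$ to $x\otimes a$.

Choose a basis $\psi_I$, $I\in\ZZ$, of $M$ that is homogeneous for the degree and codegree. Order it by nondecreasing degree so that the $\psi_I$ with $I\ge0$ span $M_+=\bigoplus_{n\ge1}M_n$. The others span $M_-=\bigoplus_{n\le0}M_n$. The \emph{fermion space} $\cV=\cV(F,\tau)$ is spanned by the semi-infinite monomials obtained from
\[
\Omega=\psi_0\wedge\psi_1\wedge\cdots
\]
by inserting and deleting finitely many factors. The \emph{charge} of a monomial is the number of inserted factors minus the number of deleted ones; this sign is opposite to that of \cite{Sh1}. Its \emph{degree} is the sum of the degrees of the inserted factors minus the sum for the deleted ones. The \emph{codegree} is defined in the same way. Let $\cV^c$ be the subspace of charge $c$.

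Denote exterior multiplication by $v$ by $\e(v)$, and contraction with $\xi$ by $\iota(\xi)$. For a banded operator $X$ on $M$, put
\[
\pi(X)=\sum_{I,J}X_{IJ}\,{:}\e(\psi_I)\iota(\psi_J^*){:}\,,
\]
where the colons mean that the identity is subtracted when $I=J\ge0$. The standard relations \cite{KP,KR} are
\begin{gather}
[\pi(X),\e(v)]=\e(Xv),\qquad[\pi(X),\iota(\xi)]=-\iota(\xi\circ X),\label{e:cliff}\\
[\pi(X),\pi(Y)]=\pi([X,Y])+\gamma(X,Y),\qquad
\gamma(X,Y)=\tr(X_{+-}Y_{-+})-\tr(Y_{+-}X_{-+}).\label{e:cocycle}
\end{gather}
Here the blocks refer to $M=M_+\oplus M_-$. The operators $\pi(x\otimes f)$, with $x\in\g$ and $f\in\cA$, form the \emph{fermion representation}. For an admissible framed bundle they are the operators of \cite{Sh1}.

If $X$ is homogeneous, then $\pi(X)$ is homogeneous of the same degree. The component of degree zero is $\CC\Omega$ in $\cV^0$ and $\e(M_0)\Omega$ in $\cV^1$. For $Z$ of degree zero we have
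\begin{equation}\label{e:top}
\pi(Z)\Omega=0,\qquad\pi(Z)\e(v)\Omega=\e(Zv)\Omega.
\end{equation}

\begin{definition}
A \emph{graded isomorphism} of fermion representations, or of their subspaces of given charges, is a linear isomorphism that intertwines the operators of $\bar\g$ and preserves the charge, degree and codegree.
\end{definition}

The next lemma recovers a graded module from one of its components.

\begin{lemma}\label{l:jordan}
Let $E$ and $E'$ be $\ZZ$-graded spaces. Let $\cJ=\bigoplus\cJ_k$ be a graded space of pairs $(a,a')$ of banded operators on $E$ and $E'$. Suppose that $\cJ$ contains $(1,1)$ and is closed under the componentwise product $a\circ b=ab+ba$. Suppose also that there are pairs of bijective operators $(u,u')\in\cJ_1$ and $(v,v')\in\cJ_{-1}$. Let $\theta_0\colon E_0\to E'_0$ be an isomorphism such that
\begin{equation}\label{e:two}
\theta_0\,ab=a'b'\,\theta_0\ \text{ on }E_0\qquad\text{for all }k\in\ZZ,\ (a,a')\in\cJ_k,\ (b,b')\in\cJ_{-k}.
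\end{equation}
Then $\theta_0$ extends to an isomorphism $\theta\colon E\to E'$ of graded spaces such that $\theta a=a'\theta$ for all $(a,a')\in\cJ$.
\end{lemma}

\begin{proof}
The space $\cJ$ is closed under powers. It is also closed under the operation $aba$, since $2aba=a\circ(a\circ b)-a^2\circ b$. Put $w_n=u^n$ and $w_{-n}=v^n$ for $n\ge0$, and define $w'_n$ likewise. Then $(w_n,w'_n)\in\cJ_n$ for all $n$.

Set $\theta=w'_n\theta_0w_n^{-1}$ on $E_n$, and identify $E'$ with $E$ by means of $\theta$. Now $w_n'=w_n$ on $E_0$ for all $n$. Moreover,
\begin{equation}\label{e:half}
u'=u\ \text{ on }E_n\text{ for }n\ge0,\qquad v'=v\ \text{ on }E_n\text{ for }n\le0.
\end{equation}
We must prove that $a'=a$ for every pair in $\cJ$.

By \eqref{e:two}, $w'_{-n}w'_n=w_{-n}w_n$ on $E_0$. Hence $w'_{-n}=w_{-n}$ on $E_n$. For $(b,b')\in\cJ_n$, we have $w'_{-n}b'=w_{-n}b$ on $E_0$, again by \eqref{e:two}. Therefore
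\begin{equation}\label{e:col}
b'=b\ \text{ on }E_0\qquad\text{for all }(b,b')\in\cJ.
\end{equation}

Let $n\ge1$ and apply \eqref{e:col} to $u^nvu^n$. The two outer factors act on $E_0$ and on $E_{n-1}$, where they agree with $u'^n$ by \eqref{e:half}. They are bijective, so $v'=v$ on $E_n$. In the same way, $v^nuv^n$ shows that $u'=u$ on $E_{-n}$. Thus $w'_n=w_n$ on all of $E$, for every $n\in\ZZ$.

Finally, for $(a,a')\in\cJ$, apply \eqref{e:col} to $w_naw_n$. This gives $w_na'w_n=w_naw_n$ on $E_0$, that is, $a'=a$ on $E_n$.
\end{proof}

\begin{theorem}\label{t:main}
Let $F$ and $F'$ be arbitrary holomorphic bundles of ranks $r$ and $r'$ with Krichever--Novikov gradings. Let $\tau$ and $\tau'$ be representations of $\g$. Suppose that there is a graded isomorphism
\[
\varphi\colon\cV^0(F,\tau)\oplus\cV^1(F,\tau)\to\cV^0(F',\tau')\oplus\cV^1(F',\tau').
\]
Then $\tau^{\oplus r}\cong\tau'^{\oplus r'}$. If an irreducible representation $\sigma$ with $\dim\sigma>1$ has multiplicities $m$ in $\tau$ and $m'$ in $\tau'$, then there is an isomorphism of bundles $F^{\oplus m}\to F'^{\oplus m'}$ that preserves the Krichever--Novikov gradings.
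\end{theorem}

\begin{proof}
The map $\varphi$ takes $\Omega$ to a multiple of $\Omega'$. In charge $1$ and degree zero it gives an isomorphism $\varphi_0\colon M_0\to M'_0$. By \eqref{e:top}, $\varphi_0$ commutes with $\g=\g\otimes1$. As $\dim F_0=rd_+$ and $\dim F'_0=r'd_+$, the first assertion follows. For the second we may now assume that $m,m'>0$.

Let $\cJ$ consist of the pairs $(a,a')$ of banded operators on $F_{KN}$ and $F'_{KN}$ such that
\[
\varphi\,\pi(x\otimes a)=\pi'(x\otimes a')\,\varphi\qquad\text{for all }x\in[\g,\g].
\]
It contains $(f,f)$ for $f\in\cA$. It is graded, because $\varphi$ preserves the degree. Take functions of orders exactly $1$ and exactly $-1$ at all points of $P_+$. By Proposition \ref{p:grading}, their leading components give pairs of bijective operators $(u,u')\in\cJ_1$ and $(v,v')\in\cJ_{-1}$.

The number $\gamma(x\otimes a,y\otimes b)$ is $\tr(\tau(x)\tau(y))$ times a function of $a$ and $b$. In particular, it is symmetric in $x$ and $y$. Hence \eqref{e:cocycle} gives
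\begin{equation}\label{e:jordan}
[\pi(x\otimes a),\pi(y\otimes b)]-[\pi(y\otimes a),\pi(x\otimes b)]=\pi\bigl([x,y]\otimes(ab+ba)\bigr).
\end{equation}
The algebra $[\g,\g]$ is spanned by its own commutators, so $\cJ$ is closed under the product $\circ$.

Let $(a,a')\in\cJ_k$, $(b,b')\in\cJ_{-k}$ and $x\in[\g,\g]$. The map $\varphi$ intertwines
\[
[\pi(x\otimes a),\pi(x\otimes b)]=\pi\bigl(\tau(x)^2\otimes[a,b]\bigr)+\gamma(x\otimes a,x\otimes b)
\]
with its primed counterpart. On applying these operators to $\Omega$ and $\Omega'$, we see from \eqref{e:top} that the two scalar terms are equal. By \eqref{e:top} again, $\varphi_0$ intertwines both
\[
\tau(x)^2\otimes(ab-ba)\qquad\text{and}\qquad\tau(x)\otimes(ab+ba)
\]
with their primed counterparts.

Put $E=\CC^m\otimes F_{KN}$ and $E'=\CC^{m'}\otimes F'_{KN}$, and let $\cJ$ act on the second factors. These are the spaces of sections of $F^{\oplus m}$ and $F'^{\oplus m'}$. The $\sigma$-isotypic components of $M_0$ and $M'_0$ are $V_\sigma\otimes E_0$ and $V_\sigma\otimes E_0'$. By Schur's lemma, $\varphi_0$ has the form $1\otimes\theta_0$ on them. Since $\dim\sigma>1$, there is an $x\in[\g,\g]$ with $\sigma(x)^2\ne0$. It follows that $\theta_0$ intertwines $ab-ba$ and $ab+ba$, which proves \eqref{e:two}.

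Lemma \ref{l:jordan} now gives an isomorphism $\theta\colon E\to E'$ that preserves the degree and intertwines all pairs in $\cJ$. In particular, it is $\cA$-linear.

Let $B$ and $B'$ be the operators that multiply a homogeneous section by its codegree. The codegree operator on $\cV$ is $\pi(1\otimes B)$, and
\[
[\pi(1\otimes B),\pi(x\otimes a)]=\pi(x\otimes[B,a]).
\]
Since $\varphi$ preserves the codegree, $([B,a],[B',a'])\in\cJ$ whenever $(a,a')\in\cJ$. Hence $\theta^{-1}B'\theta-B$ commutes with $u$ and $v$. It vanishes on $E_0$, because $\varphi_0$ preserves the codegree. So it vanishes on all of $E$, and Lemma \ref{l:bundle} completes the proof.
\end{proof}

\begin{theorem}\label{t:class}
Let $\tau$ and $\tau'$ be irreducible of dimensions greater than one, and let $F$ and $F'$ be arbitrary. The following conditions are equivalent.
\begin{enumerate}
\item There is a graded isomorphism $\cV(F,\tau)\to\cV(F',\tau')$.
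\item There is a graded isomorphism of the subspaces of charges $0$ and $1$.
\item $\tau\cong\tau'$, and there is an isomorphism $F\to F'$ that preserves the Krichever--Novikov gradings.
\end{enumerate}
Thus these fermion representations, taken up to graded isomorphism and change of the Krichever--Novikov grading, correspond bijectively to the pairs $([F],[\tau])$, where $F$ ranges over all holomorphic bundles.
\end{theorem}

\begin{proof}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ follow from the construction. If (2) holds, then Theorem \ref{t:main} gives $\tau\cong\tau'$ and applies with $m=m'=1$. For the last assertion, recall that gradings exist by Proposition \ref{p:grading}, and note that an isomorphism of bundles transports them.
\end{proof}

Theorem \ref{t:main} also settles the reducible case. Suppose that $\dim\tau=\dim\tau'$ and that $\tau$ is not a sum of characters. Then condition (2) gives $r=r'$, $\tau\cong\tau'$ and $F^{\oplus m}\cong F'^{\oplus m}$ for some $m>0$. Hence $F\cong F'$ by the Krull--Schmidt theorem \cite{A}.

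\begin{remark}
The codegree is needed in general, since $F$ and $F(P_-)$ have the same sections with the same degrees.

Both charges are needed as well. In the two-point case, let $L$ be a regular line bundle, and let $\tau\cong\tau^*$ be the standard representation of $\mathfrak{sl}(2)$. The bundle $L^\vee=L^{-1}\otimes K(2P_+)$ is regular by Serre duality, and the residue at $P_+$ pairs $L_n$ with $L^\vee_{1-n}$. Interchanging $\e$ and $\iota$ gives isomorphisms $\cV^c(L,\tau)\cong\cV^{-c}(L^\vee,\tau)$, each of which shifts the degree by a constant. Twisting by $\cO(P_--P_+)$ shifts the numbering of the components by one and raises the charge by two. In charges $0$ and $1$ the highest degree is zero, so we obtain graded isomorphisms
\[
\cV^0(L,\tau)\cong\cV^0\bigl(L^{-1}\otimes K(2P_+),\tau\bigr),\qquad
\cV^1(L,\tau)\cong\cV^1\bigl(L^{-1}\otimes K(P_++P_-),\tau\bigr).
\]
For $g\ge1$ and general $L$, neither bundle on the right is isomorphic to $L$.
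\end{remark}

\section{Strong Equivalence of Fermion Representations}

We now pass to the setting of \cite{Sh1,Sh2}. There are two marked points, $F$ is an admissible framed bundle of rank $r$, and $v_1,\dots,v_l$ is any basis of $V$. The basis of $M$ is numbered by
\[
\psi_I=v_i\otimes e_N,\qquad I=lN+i-l-1.
\]
Let $\psi_{I_0}\wedge\psi_{I_1}\wedge\cdots$ be a monomial with $I_k=k+m$ for large $k$. We call $\sum_k(I_k-k-m)$ its \emph{fine degree}; this is the degree of \cite[(3.1)]{Sh1}. The \emph{highest monomials} are $\tilde\psi_I=\psi_I\wedge\psi_{I+1}\wedge\cdots$. The homogeneous components are the finite-dimensional spaces of fixed charge and fine degree.

\begin{definition}[{cf. \cite[Definitions 3.1 and 3.2]{Sh1}}]\label{d:strong}
A \emph{strong isomorphism} is an isomorphism of fermion representations that maps homogeneous components onto homogeneous components, and each highest monomial to a multiple of the highest monomial of the same charge. Two fermion representations are \emph{equivalent} if they become strongly isomorphic after a change of the framing and of the basis of $V$ in one of them.
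\end{definition}

We let the framing and the basis change independently, as one must when $r\ne l$. In \cite{Sh2} the numbering is shifted and scalars are added to the operators. Neither change affects the proofs below.

The dimension of a component of fine degree $-k$ is the number of partitions of $k$, which is strictly increasing for $k\ge1$. The components with $k=0$ are spanned by the highest monomials. Hence a strong isomorphism preserves the fine degree.

\begin{lemma}\label{l:lie}
Let $g\ge1$. Let $F$ and $F'$ be admissible framed bundles of rank $r$, with $F$ linked. Write $f$ and $f'$ for the two matrices of a function in $\cA$. Let $\fL=\bigoplus\fL_t$ be the graded Lie algebra generated by the pairs $(f^{(t)},f'^{(t)})$. Suppose that $d=d'$ for every $(d,d')\in\fL_0$. Then there is an $\cA$-linear isomorphism $F_{KN}\to F'_{KN}$ that takes each $e_N$ to a multiple of $e'_N$.
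\end{lemma}

\begin{proof}
We regard the elements of $\fL_0$ as sequences $d$. Put $(\Delta_kp)_N=p_{N+k}-p_N$ and $\Delta=\Delta_1$. Call a sequence \emph{recurrent} if it satisfies \eqref{e:rec}. Such sequences form a shift-invariant vector space. For recurrent $p$, $j\ge0$ and $k\neq0$, we have
\begin{equation}\label{e:poly}
\Delta^j\Delta_kp=0\quad\Longrightarrow\quad\Delta_kp=0.
\end{equation}
Indeed, $\Delta_kp$ is a recurrent polynomial in $N$ and hence a constant. If this constant were nonzero, $|p_N|$ would tend to infinity with $N$.

Choose a function whose diagonals $a=f^{(1)}$ and $b=f^{(-1)}$ are invertible, and let $a'$, $b'$ be its corresponding diagonals for $F'$. For a diagonal matrix $p$ and $j\ge0$, we have
\begin{equation}\label{e:ad}
(\ad b)^j(pb^{-j})=\Delta^jp,\qquad(\ad a)^j(pa^{-j})=(\Delta_{-1})^jp.
\end{equation}
The operator $\Delta_{-1}$ differs from $\Delta$ by a sign and a shift.

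A banded matrix that commutes with $b$ is a Laurent polynomial in $b$. The algebra $\cA$ acts faithfully. It cannot embed in $\CC[b,b^{-1}]$, by L\"uroth's theorem and the assumption $g\ge1$. Thus
\begin{equation}\label{e:noncomm}
\text{some }f\in\cA\text{ does not commute with }b.
\end{equation}

\emph{Step 1.} Call $k$ a \emph{period} if $\Delta_kd=0$ for all $d\in\fL_0$. The periods form a subgroup of $\ZZ$. We claim that, for a period $k>0$, the matrix $b^k$ commutes with $x$ for all $(x,x')\in\fL$, and $a^k$ is a scalar multiple of $b^{-k}$.

Let $(x,x')\in\fL_j$ with $j\ge0$. The sequence $p=xb^j$ is recurrent by Proposition \ref{p:rec}, and $\Delta^jp\in\fL_0$ by \eqref{e:ad}. So \eqref{e:poly} gives $\Delta_kp=0$, which means that $x$ commutes with $b^k$. In particular, the sequence $ab$ is $k$-periodic. Each entry of $a^kb^k$ is a product of $k$ consecutive entries of $ab$, so $a^kb^k$ is a scalar. The same argument with $a$ in place of $b$ now treats $j<0$. This proves the claim.

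By the claim and \eqref{e:noncomm}, the number $1$ is not a period. So $\fL_0$ contains a nonconstant sequence.

\emph{Step 2.} Put $t=ab$ and $t'=a'b'$. Then $[b,a]=\Delta t$ and $[b',a']=\Delta t'$. By hypothesis these sequences are equal, so $t'-t$ is a constant $c$. Take a nonconstant $d\in\fL_0$ and repeat this argument with $([d,a],[d,a'])$ in place of $(a,a')$. This multiplies $t_N$ and $t'_N$ by $d_N-d_{N-1}$. Hence $c\,\Delta d$ is constant, and \eqref{e:poly} forces $c=0$.

Thus $a'b'=ab$, and $a'$, $b'$ are invertible. Rescale the vectors $e'_N$ so that $b'=b$. Then also $a'=a$. The rescaling does not change diagonal matrices.

\emph{Step 3.} Let $(x,x')\in\fL_j$ with $j>0$. The sequence $p=x'b'^j-xb^j$ is recurrent. By \eqref{e:ad} and the hypothesis, $\Delta^jp=0$. By \eqref{e:poly}, $p$ is a constant $c$, that is,
\[
x'-x=c\,b^{-j}.
\]
Apply this conclusion to $([d,x],[d,x'])$ for $d\in\fL_0$. It shows that $c\,\Delta_jd$ is constant, and hence zero by \eqref{e:poly}. So $c=0$ unless $j$ is a period.

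For $j<0$ we get $x'-x=c\,a^j$ in the same way, with $c=0$ unless $j$ is a period. By Step 1, for every $f\in\cA$ the difference $\delta(f)=f'-f$ is therefore a Laurent polynomial in $b$ that commutes with $\cA$.

\emph{Step 4.} Both sets of matrices represent the algebra $\cA$, so $(f+\delta(f))^2=f^2+\delta(f^2)$. Hence $2\delta(f)f=\delta(f^2)-\delta(f)^2$ commutes with $b$, that is,
\[
\delta(f)\,[b,f]=0.
\]
A nonzero Laurent polynomial in $b$ is injective on $F_{KN}$. Thus $\cA$ is the union of the two subspaces $\ker\delta$ and $\{f:[b,f]=0\}$. The second is proper by \eqref{e:noncomm}. So $\delta=0$, and $f'=f$ for all $f\in\cA$.
\end{proof}

\begin{theorem}\label{t:strong}
Let $F$ and $F'$ be admissible framed bundles of rank $r$. Let $\tau$ and $\tau'$ be $l$-dimensional representations of $\g$, with arbitrary bases. Suppose that the corresponding fermion representations are strongly isomorphic. Then $\tau\cong\tau'$. If, in addition, $g\ge1$, $\tau\ne0$ and $F$ is linked, then there is an isomorphism of bundles $F\to F'$ that takes each $\psi_{n,j}$ to a multiple of $\psi'_{n,j}$.
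\end{theorem}

\begin{proof}
Let $\varphi$ be a strong isomorphism. Let $\fM$ consist of the pairs $(X,X')$ of banded matrices, in the bases $\psi_I$ and $\psi'_I$, such that $\varphi\pi(X)\varphi^{-1}-\pi'(X')$ is a scalar. It is a Lie algebra by \eqref{e:cocycle}. Since $\varphi$ preserves the fine degree, $\fM$ is graded by the diagonals of the matrices.

For diagonal $X$, the operator $\pi(X)$ multiplies $\tilde\psi_I$ by a number $\lambda_I$, and $\lambda_I-\lambda_{I+1}=X_{II}$. As $\varphi$ respects the highest monomials,
\begin{equation}\label{e:diag}
X=X'\qquad\text{for every pair of diagonal matrices }(X,X')\in\fM.
\end{equation}

Let $\fk\subset\mathfrak{gl}(l)\times\mathfrak{gl}(l)$ consist of the pairs $(w,w')$ with $(w\otimes1,w'\otimes1)\in\fM$. This Lie algebra is graded by diagonals and contains all $(\tau(x),\tau'(x))$. Put $D=\operatorname{diag}(1,\dots,l)$ and $\tilde\fk=\fk+\CC(D,D)$. Then $[\tilde\fk,\tilde\fk]\subset\fk$. By \eqref{e:diag}, the component $\tilde\fk_0$ of degree zero consists of pairs of equal diagonal matrices. It is abelian. It is also its own normalizer, since it contains $(D,D)$. So it is a Cartan subalgebra of $\tilde\fk$.

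We use two facts about an arbitrary finite-dimensional complex Lie algebra \cite[Ch.~VII, \S\S2, 3]{B}. First, an abelian subalgebra consisting of $\ad$-semisimple elements lies in a Cartan subalgebra. Second, any two Cartan subalgebras are conjugate by a product of automorphisms $\exp\ad w$ with $w$ in the derived algebra.

Let $\mathfrak h$ be a Cartan subalgebra of $\g$. The pairs $(\tau(h),\tau'(h))$, $h\in\mathfrak h$, are semisimple and commute. By the two facts, there is a product $(S,S')$ of exponentials of elements of $\fk$ such that
\[
S\tau(h)S^{-1}=S'\tau'(h)S'^{-1}\ \text{ is diagonal for all }h\in\mathfrak h.
\]
Thus $\tau$ and $\tau'$ have the same weights with the same multiplicities, and $\tau\cong\tau'$.

Suppose that $\tau\ne0$, and choose a nonzero matrix $H$ among these diagonal matrices. For $(w,w')\in\fk$, the derivation $\ad(w\otimes1,w'\otimes1)$ is locally finite on pairs of banded matrices and preserves $\fM$. Hence conjugation by $(S\otimes1,S'\otimes1)$ preserves $\fM$, and $(H\otimes f,H\otimes f')\in\fM$ for all $f\in\cA$. Taking the diagonal with number $lt$, we get
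\[
(H\otimes f^{(t)},H\otimes f'^{(t)})\in\fM.
\]
It follows that $(H^q\otimes x,H^q\otimes x')\in\fM$ for every Lie monomial $(x,x')$ of length $q$ in the generators of $\fL$. If this monomial has degree zero, then \eqref{e:diag} and $H^q\ne0$ give $x=x'$. So the hypothesis of Lemma \ref{l:lie} holds. The isomorphism given by that lemma maps $F_n$ onto $F'_n$, and Lemma \ref{l:bundle} applies.
\end{proof}

We can now prove \cite[Conjecture 2.1]{Sh2}. Call an admissible framed bundle \emph{generic} if it is linked or if $g=0$. Proposition \ref{p:generic} justifies this term.

\begin{theorem}\label{t:conj}
Let $r,l\ge1$ be arbitrary and let $\g$ be reductive. Consider the fermion representations defined by generic framed bundles $F$ of rank $r$ and degree $gr$ and by nonzero $l$-dimensional representations $\tau$. Two of them are equivalent if and only if the underlying bundles are isomorphic and the representations of $\g$ are isomorphic. Thus their equivalence classes correspond bijectively to the pairs $([F],[\tau])$.
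\end{theorem}

\begin{proof}
If the data are isomorphic, transport the framing and the basis of $V$ along these isomorphisms. The two fermion representations then become strongly isomorphic.

Conversely, a change of framing or basis does not alter $[F]$ or $[\tau]$. For $g\ge1$, apply Theorem \ref{t:strong}, taking for $F$ the bundle whose framing has not been changed. For $g=0$, that theorem gives $\tau\cong\tau'$, and the only regular bundle of rank $r$ is $\cO^{\oplus r}$.
\end{proof}

\begin{remark}
For $g\ge1$ the condition $\tau\ne0$ is necessary. If $\tau=0$, all the operators vanish, and all admissible framed bundles of rank $r$ give strongly isomorphic representations. We do not know whether the assumption that $F$ is linked can be omitted in Theorem \ref{t:strong}. For the gradings of \S3 no such assumption was needed.
\end{remark}

\section{Fermion Representations without the Grading}

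In this section $\g$ is semisimple, and we return to the arbitrary bundles and marked points of \S3.

\begin{theorem}\label{t:local}
If $F$ and $F'$ have the same rank, then the fermion representations $\cV(F,\tau)$ and $\cV(F',\tau)$ are isomorphic. The isomorphism can be chosen to preserve the charge and, for each $d$, the sum of the components of degree at least $d$.
\end{theorem}

\begin{proof}
Let $\widehat M$ be the space of formal sums $\sum_{n\ge n_0}v_n$ with $v_n\in M_n$. It is the space of formal Laurent sections of $V\otimes F$ at $P_+$, and it is filtered by the subspaces $\widehat M_{\ge n}$. Let $\widehat M^*$ be the space of functionals that vanish on some $\widehat M_{\ge n}$.

The operators $\e(v)$ and $\iota(\xi)$ are defined on $\cV$ for all $v\in\widehat M$ and $\xi\in\widehat M^*$, since only finitely many terms act on a given monomial. They make $\cV$ a module over the Clifford algebra $Cl$ of $\widehat M\oplus\widehat M^*$. The isotropic subspace $U=\widehat M_{\ge1}\oplus(\widehat M_{\ge1})^\perp$ annihilates $\Omega$. It has the complement $M_-\oplus\bigoplus_{n\ge1}M_n^*$, whose exterior algebra maps isomorphically onto $\cV$. Hence
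\[
\cV\cong Cl/Cl\cdot U.
\]
Only the multiples of $\Omega$ are annihilated by $U$, so an operator that commutes with $Cl$ is a scalar.

Thus $\cV$ and its charge depend only on the filtered space $\widehat M$. So does the sum of the components of degree at least $d$. Indeed, it is spanned by the vectors $\prod\e(v_i)\prod\iota(\xi_j)\,\Omega$ with $v_i\in\widehat M_{\ge n_i}$, $\xi_j\in(\widehat M_{\ge m_j+1})^\perp$ and $\sum n_i-\sum m_j\ge d$.

Fix local coordinates $z_P$ at the points $P\in P_+$. Let $\cV_{\rm loc}$ be the fermion space of the graded space
\[
\bigoplus_{P\in P_+}V\otimes\CC^r\otimes\CC[z_P,z_P^{-1}].
\]
The algebra $\bar\g$ acts on $\cV_{\rm loc}$ through Laurent expansions. These infinite sums make sense, because the degrees are bounded above in each charge. Relations \eqref{e:cliff} and \eqref{e:cocycle} remain valid.

A trivialization of $F$ near $P_+$ identifies the two filtered completions and the actions of $\bar\g$ on them. It therefore gives an isomorphism of Clifford modules $T\colon\cV\to\cV_{\rm loc}$. By \eqref{e:cliff}, $T\pi(X)T^{-1}-\pi_{\rm loc}(X)$ commutes with $Cl$ for each $X\in\bar\g$, so it is a scalar $s(X)$. In both spaces $\gamma(x\otimes1,\cdot)=0$, and hence
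\[
\pi([x,y]\otimes f)=[\pi(x\otimes1),\pi(y\otimes f)].
\]
It follows that $s([x,y]\otimes f)=0$. Since $\g=[\g,\g]$, we have $s=0$. The module $\cV_{\rm loc}$ depends on $F$ only through its rank, and the theorem follows.
\end{proof}

Now let $\g$ be simple and let $P_+$ be a single point. Normalize the invariant form so that long roots have square length $2$. Let $Q$ be the root lattice, and define the Dynkin index by $\tr(\tau(x)\tau(y))=\ind(\tau)\,(x,y)$. Let $\Lambda_k$ be the finite set of dominant integral weights whose scalar product with the highest root is at most $k$. For $\lambda\in\Lambda_k$, let $L_k(\lambda)$ be the corresponding irreducible integrable highest weight module of level $k$ over the affine Kac--Moody algebra \cite{K}.

The algebra $\bar\g$ acts on $L_k(\lambda)$ through Laurent expansions at $P_+$. Every Laurent series agrees to any given order with a function in $\cA$. Hence the $L_k(\lambda)$ remain irreducible and pairwise nonisomorphic under this action.

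We use the following theorem of Kac and Wakimoto \cite{KW}; see \cite[\S3]{L} for this formulation. \emph{Let $k',k''\ge1$, $\lambda'\in\Lambda_{k'}$, $\lambda''\in\Lambda_{k''}$ and $\lambda\in\Lambda_{k'+k''}$. Then $L_{k'+k''}(\lambda)$ occurs in $L_{k'}(\lambda')\otimes L_{k''}(\lambda'')$ if and only if $\lambda'+\lambda''-\lambda\in Q$.}

\begin{theorem}\label{t:decomp}
Let $\g$ be simple and let $P_+$ be a single point. Let $\tau$ be irreducible with highest weight $\mu\ne0$, and let $F$ be any bundle of rank $r\ge2$. Put $k=r\ind(\tau)$. Then
\[
\cV^c(F,\tau)\cong\bigoplus_{\lambda\in\Lambda_k,\ \lambda-c\mu\in Q}L_k(\lambda)^{\oplus\infty},
\]
where each multiplicity is countably infinite. Two such fermion representations $\cV(F,\tau)$ and $\cV(F',\tau')$ are isomorphic as modules if and only if $r\ind(\tau)=r'\ind(\tau')$ and $\ZZ\mu+Q=\ZZ\mu'+Q$.
\end{theorem}

\begin{proof}
By the proof of Theorem \ref{t:local}, we may work with $\cV_{\rm loc}$. This is the usual wedge representation of the affine algebra, and its level is $k$ by \eqref{e:cocycle}. It is a direct sum of modules $L_k(\lambda)$; see \cite{KP} and \cite[Theorem 10.7]{K}. All weights of $V$ are congruent to $\mu$ modulo $Q$. So only weights $\lambda\in c\mu+Q$ can occur in charge $c$.

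The space $\cV_{\rm loc}$ for rank $r$ is the tensor product of the spaces for ranks $1$ and $r-1$. Choose an irreducible summand of charge $c$ in the first factor and one of charge $0$ in the second. Their levels are positive, and the sum of their highest weights lies in $c\mu+Q$. By the Kac--Wakimoto theorem, their tensor product contains every $L_k(\lambda)$ with $\lambda\in c\mu+Q$.

The operators $\pi(1\otimes z^{\pm1})$ preserve the charge. They commute with the affine algebra, because $\tr\tau(x)=0$, so they act on every multiplicity space. Their commutator is the nonzero scalar $r\dim V$. Hence a nonzero multiplicity space is infinite-dimensional. This proves the decomposition.

Every $\cV^c$ is nonzero, so each class $c\mu+Q$ is represented among the summands. The last assertion follows by comparing the irreducible summands of the two modules.
\end{proof}

\begin{remark}
For example, take $\g=\mathfrak{sl}(3)$ and $\tau=S^3\CC^3$. Then $\cV^c(F,\tau)\cong\cV^c(F',\tau^*)$ for every $c$ and any two bundles of rank $10$, although $\tau\not\cong\tau^*$. So the grading is indispensable even in the case $r=l$ of \cite{Sh1}.

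Theorem \ref{t:local} shows that it is not enough to forbid an isomorphism to lower the degree. We have not determined what is preserved by isomorphisms that change the degree by a bounded amount in both directions.
\end{remark}

\end{document}
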